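\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wZ}{\widetilde{\Z}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\NSym}{\mathrm{NSym}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
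\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{Integral Adams operations on the chain complex of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams operations, higher algebraic K-theory, exact cubes, noncommutative symmetric functions}

\begin{document}

\begin{abstract}
We give a closed formula for a chain endomorphism $\Psi^k$ of the complex of exact cubes of vector bundles on an arbitrary scheme. The formula has integer coefficients and induces the $k$-th Adams operation on the rational $K$-groups. The identity $\Psi^k\Psi^l=\Psi^{kl}$ holds up to a natural chain homotopy, again with integer coefficients.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a scheme, and write $K_n(X)$ for the $K$-groups of the exact category $\cP(X)$ of vector bundles on $X$. The exact cubes in $\cP(X)$ generate a chain complex $\wZ C_*(X)$. By a theorem of McCarthy \cite{McC}, this complex computes the integral homology of the $K$-theory spectrum, and the Hurewicz morphism
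$$\Cub:K_n(X)\longrightarrow H_n(\wZ C_*(X))$$
becomes an isomorphism after tensoring with $\Q$.

The Adams operations $\psi^k$ on $K_n(X)$ have several constructions. Grayson \cite{Gr92} obtained them from a simplicial map, and Gillet and Soul\'e \cite{GS} from simplicial sheaves. They can also be derived from the exterior power operations of Harris, K\"ock and Taelman \cite{HKT}, or from those of Barwick, Glasman, Mathew and Nikolaus \cite{BGMN}; see \cite{KZ} for a comparison. On $K$-theory spectra they are available once $k$ is inverted \cite[\S 9]{AHI}. These constructions give no formula on cubes, which is where Burgos and Wang \cite{BW} represent the Beilinson regulator.

With this application in mind, Feliu \cite{Fe} defined Adams operations by chain morphisms. Because of the combinatorial difficulty of a direct construction, she passed through the transgression of cubes. Her morphisms therefore take values in a larger complex, made of cubes on all the schemes $X\times(\mathbb A^1)^n$ or $X\times(\mathbb P^1)^n$. Her main theorem says that they induce $\psi^k$ on $K_n(X)\otimes\Q$ when $X$ is regular, noetherian and of finite Krull dimension.

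Here we remove both the auxiliary complex and the hypotheses on $X$, and we prove the composition law at the level of integral chains. For every scheme $X$ and every $k\geq1$ we give a closed formula for a natural chain morphism
$$\Psi^k:\wZ C_*(X)\longrightarrow\wZ C_*(X)$$
such that
$$\Psi^k\circ\Cub=\Cub\circ\,\psi^k,\qquad \Psi^1\simeq\mathrm{id},\qquad \Psi^k\Psi^l\simeq\Psi^{kl}$$
({\bf Theorem \ref{main}}). The homotopies are natural, and no integer is inverted. We also show that $\Psi^k$ respects tensor products up to homotopy after multiplication by $k$. We do not decide whether this last factor is needed.

The formula ({\bf Definition \ref{psi}}) rests on two facts. First, the $k$-th power sum lifts to a primitive element in the Hopf algebra of noncommutative symmetric functions of Gelfand, Krob, Lascoux, Leclerc, Retakh and Thibon \cite{NCSF}. Since the order of the tensor factors is recorded, the mixed terms cancel as objects, with no isomorphism between them to be accounted for. Second, each set of directions of a cube defines a lexicographic flag on a tensor product of symmetric powers, and these flags induce flags of the same kind on the graded pieces.

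The composition law ({\bf Proposition \ref{composition}}) is a chain rule: we define the derivative of a polynomial functor and identify $\sum_k\Psi^kz^k$ with the logarithmic derivative of the total symmetric power. The comparison with $\psi^k$ ({\bf Proposition \ref{comparison}}) is reduced to $K_0$ by Grayson's binary complexes \cite{Gr12}. The use of universal polynomial functors, and of powers of binary complexes through the Dold--Kan correspondence, follows \cite{HKT} and \cite{KZ}.

\medskip
Section 1 fixes the conventions. Section 2 contains the formula and the proof that it commutes with the differential. The homotopies are obtained in Section 3. In Section 4 we compare $\Psi^k$ with the operations on $K$-groups and collect the results.

\section{Cubes of vector bundles}

\subsection{The complex of cubes}
We arrange that each exact category $\cN$ has a single zero object. An \emph{$n$-cube} is a functor $E:\{0<1<2\}^n\to\cN$, $\bj\mapsto E^{\bj}$, whose rows in every direction are short exact. Fixing the $i$-th coordinate to be $j$ gives the face $\partial_i^jE$. The \emph{degenerate} cubes $s_i^0E$ and $s_i^1E$ are $E\xrightarrow{=}E\to0$ and $0\to E\xrightarrow{=}E$ in the $i$-th direction.

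Let $\Z C_n(\cN)$ be the free abelian group on the $n$-cubes, modulo the zero cube, with differential
$$d=\sum_{i=1}^n(-1)^i(\partial_i^0-\partial_i^1+\partial_i^2).$$
Its quotient by the degenerate cubes is $\wZ C_*(\cN)$, and we write $H_*(\cN)$ for the homology of this quotient. Isomorphic cubes are not identified.

Put
\begin{equation}\label{q}
q=\prod_{i=1}^n(1-s_i^0\partial_i^0-s_i^1\partial_i^2).
\end{equation}
The factors commute. The $i$-th one kills the images of $s_i^0$ and $s_i^1$, and precomposing with it does not change $\partial_i^0-\partial_i^1+\partial_i^2$. Hence $q:\wZ C_*(\cN)\to\Z C_*(\cN)$ is a chain morphism and a section of the projection. This is the normalization of \cite[\S1.5]{Fe}.

\begin{lema}\label{additivity}
A short exact sequence $F'\to F\to F''$ of exact functors gives a natural homotopy between the morphisms $F$ and $F'+F''$ of complexes of cubes. In particular, isomorphic functors give homotopic morphisms.
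\end{lema}
\begin{proof}
Let $H(E)$ be the cube $F'E\to FE\to F''E$, with the new direction first. Then $H$ preserves degenerate cubes and $dH+Hd=F-F'-F''$.
\end{proof}

\subsection{Constructions and operations}
Rings are commutative and modules are finitely generated and projective, all in a fixed universe. We fix models for tensor products and symmetric powers, and replace every zero module by a fixed one.

A vector bundle $E$ on $X$ is regarded as a family of $R$-modules $E_x$, indexed by the morphisms $x:\operatorname{Spec}R\to X$, with transitive base change isomorphisms. This gives a category $\cP(X)$ equivalent to the usual one, on which pull-back is strictly functorial. We put $\wZ C_*(X)=\wZ C_*(\cP(X))$.

A \emph{construction} $F$ on $n$-cubes consists of a functor from $n$-cubes of $R$-modules to $R$-modules for each ring $R$, together with natural and transitive base change isomorphisms. The action of scalars on the argument splits $F$ into homogeneous parts, and we require that only finitely many be non-zero. Constructions form an exact category $\cF_n$ in a larger universe. Constructions on modules, on graded modules, or in several arguments are defined in the same way.

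\begin{df}
An \emph{operation} of degree $e$ is a sequence of elements $\Phi_n\in\wZ C_{n+e}(\cF_n)$ which vanish on precomposition with the degeneracies and with the zero cube. Operations form a complex with differential $\Phi\mapsto d\Phi-(-1)^e\Phi d$. A \emph{chain operation} is a cycle of degree $0$. We write $\Phi\simeq\Phi'$ if $\Phi-\Phi'$ is a boundary.
\end{df}

Applied pointwise, an operation defines maps $\wZ C_n(X)\to\wZ C_{n+e}(X)$ which commute with pull-back. It acts likewise on cubes of diagrams of bundles and on cubes of constructions.

\subsection{Splittings}\label{splittings}
Write $[n]=\{1,\dots,n\}$. For $I\subset[n]$ let $A_I=\{0,2\}^I$, with the lexicographic order. A module $V$ with a decomposition into submodules $V_c$, $c\in A_{[n]}$, defines a cube $[V]$. Its vertex $[V]^{\bj}\subset V$ is the sum of the $V_c$ such that $c_i=j_i$ whenever $j_i\neq1$, and its arrows are inclusions and projections.

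Every cube $E$ of modules has a \emph{splitting}, that is, an isomorphism $[V]\cong E$. Indeed, take $V_c=E^c$ and choose sections of the surjections $E^{c/2}\to E^c$. They define a morphism $[V]\to E$ which is bijective at the corners, hence everywhere by the five lemma. Note also that a morphism of cubes $[V]\to[V']$ sends $V_c$ into the sum of the $V'_{c'}$ with $c'_i\leq c_i$ for all $i$.

\section{A formula for the Adams operations on cubes}

\subsection{Noncommutative power sums}
Let $\NSym=\Z\langle h_1,h_2,\dots\rangle$, with $h_0=1$ and coproduct $\Delta h_m=\sum_i h_i\otimes h_{m-i}$. It has as a basis the set $W$ of words $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_\ell}$, where $\alpha_i\geq1$ and $\ell=\ell(\alpha)\geq0$. We write $\alpha\models k$ if $\sum\alpha_i=k$. Put $\sigma(z)=\sum_{m\geq0}h_mz^m$ and, as in \cite{NCSF} up to reversal of words,
\begin{equation}\label{P}
\sum_{k\geq1}P_kz^k=z\,\sigma'(z)\,\sigma(z)^{-1},\qquad
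P_k=\sum_{\alpha\models k}(-1)^{\ell(\alpha)-1}\alpha_1h_\alpha .
\end{equation}
From $\Delta\sigma=\sigma\otimes\sigma$ we get
\begin{equation}\label{primitive}
\Delta P_k=P_k\otimes1+1\otimes P_k.
\end{equation}

Let $I\subset[n]$ and $w=(w_a)\in W^{A_I}$, viewed as a basis element of $\NSym^{\otimes A_I}$. A \emph{place} of $w$ is a pair $(a,p)$ with $1\leq p\leq\ell(w_a)$, and $w_{a,p}$ is the index of the $p$-th letter of $w_a$.

For $J\supset I$, let $T_J(w)$ be the set of families $t=(t_{b,p})$ of non-negative integers, where $b\in A_J$ and $(b|_I,p)$ is a place of $w$, such that
$$\sum_{b|_I=a}t_{b,p}=w_{a,p}\qquad\text{for every place }(a,p).$$
Define $\bar t\in W^{A_J}$ by $\bar t_b=h_{t_{b,1}}h_{t_{b,2}}\cdots$. Then $\Delta_Jw:=\sum_{t\in T_J(w)}\bar t$ is an iterated coproduct of $w$.

We order $T_J(w)$ as follows. List the entries in the lexicographic order of $(b,p)$, and put $t'<t$ if $t'$ has the \emph{larger} entry at the first position where the two differ.

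For $I\subset J\subset J'$, adding entries gives a map $T_{J'}(w)\to T_J(w)$. If $u$ lies over $t$ and $t_{b,p}=0$, then $u_{c,p}=0$ for all $c$ restricting to $b$. Deleting these entries gives a bijection
\begin{equation}\label{fibre}
\{u\in T_{J'}(w)\text{ over }t\}\;\cong\;T_{J'}(\bar t).
\end{equation}
It preserves both the order and the map $u\mapsto\bar u$.

\subsection{Flags on symmetric powers}
Let $E$ be an $n$-cube of modules. For $a\in A_I$, let $E^a$ be the vertex with coordinate $a_i$ for $i\in I$ and coordinate $1$ for $i\notin I$. For $w\in W^{A_I}$ put
$$\Sym^w=\Sym^w(E)=\bigotimes_{(a,p)}\Sym^{w_{a,p}}E^a,$$
the places being taken in lexicographic order. A splitting of $E$ gives $E^a=\bigoplus_{b|_I=a}E^b$, with $b\in A_J$. Multiplication in the symmetric algebras then gives
\begin{equation}\label{decomposition}
\bigoplus_{t\in T_J(w)}\Sym^{\bar t}\;\cong\;\Sym^w .
\end{equation}
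These decompositions are transitive with respect to \eqref{fibre}. Let $\Fil_{\leq t}$ and $\Fil_{<t}$ be the submodules of $\Sym^w$ spanned by the summands with index $\leq t$ and $<t$.

\begin{lema}\label{flag}
The exact sequence $\Fil_{<t}\to\Fil_{\leq t}\to\Sym^{\bar t}$ does not depend on the splitting. It is functorial in $E$ and commutes with base change.
\end{lema}
\begin{proof}
Let $f:E\to E'$ be a morphism, and choose any splittings. By \S\ref{splittings}, the map $f^a$ is triangular with respect to the summands $E^b$, and its diagonal blocks are the maps $f^b$. An off-diagonal block moves a factor from a position $(b,p)$ to a position $(b',p)$ with $b'<b$, and each such move strictly decreases $t$. So $\Sym^w(f)$ preserves the flags and induces $\Sym^{\bar t}(f)$ on their quotients. Taking $f=\mathrm{id}$ gives the independence. For base change, use the induced splitting.
\end{proof}

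\subsection{The cubes $C(w;t_1,\dots,t_r)$ and their faces}
Fix a chain $I_0\subset\dots\subset I_r\subset[n]$, an element $w\in W^{A_{I_0}}$, and elements $t_s\in T_{I_s}(w)$ for $1\leq s\leq r$. Put $\bar t_0=w$. For $u\in T_{[n]}(w)$, let $u_s$ be its image in $T_{I_s}(w)$.

For $\bj\in\{0,1,2\}^r$, let $Z^{\bj}$ be the set of those $u$ which satisfy, for every $s$,
$$u_s<t_s\ \text{ if }j_s=0,\qquad u_s\leq t_s\ \text{ if }j_s=1,\qquad u_s=t_s\ \text{ if }j_s=2.$$
Let $m=m(\bj)$ be the largest $s$ with $j_s=2$, or $0$ if there is none. By \eqref{fibre}, $Z^{\bj}$ is a subset of $T_{[n]}(\bar t_m)$.

\begin{df}
The $r$-cube $C=C(w;t_1,\dots,t_r)$ has as its vertex $C^{\bj}$ the submodule
$$\bigoplus_{u\in Z^{\bj}}\Sym^{\bar u}\;\subset\;\Sym^{\bar t_m}$$
given by \eqref{decomposition}. Its arrows are the inclusions and projections of summands.
\end{df}

\begin{lema}\label{cube}
The cube $C$ does not depend on the splitting, and is a cube in $\cF_n$. Each vertex has a functorial filtration with quotients of the form $\Sym^{\bar u}$.
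\end{lema}
\begin{proof}
If $\bj\in\{0,1\}^r$, then $C^{\bj}$ is an intersection of flag steps in $\Sym^w$. In general, let $\bj'$ be obtained from $\bj$ by replacing each $2$ by $1$. If $t_m$ fails to lie over some $t_s$ with $j_s=2$, then $C^{\bj}=0$. Otherwise $C^{\bj}$ is the image of
$$C^{\bj'}\subset\Fil_{\leq t_m}\longrightarrow\Sym^{\bar t_m}.$$
The surjections $C^{\bj'}\to C^{\bj}$ and the inclusions among the $C^{\bj'}$ determine all the arrows, so Lemma \ref{flag} gives the first assertion. For the second, intersect $C^{\bj}$ with the flag of $\Sym^{\bar t_m}$ indexed by $T_{[n]}(\bar t_m)$.
\end{proof}

Put
$$\theta(w;I_0,\dots,I_r)=\sum_{t_1,\dots,t_r}C(w;t_1,\dots,t_r)\in\wZ C_r(\cF_n),$$
and extend linearly to $w\in\NSym^{\otimes A_{I_0}}$. In particular, $\theta(w;I_0)=\Sym^w$.

\begin{lema}\label{faces}
For $r\geq1$,
\begin{multline*}
-d\,\theta(w;I_0,\dots,I_r)=\theta(\Delta_{I_1}w;I_1,\dots,I_r)\\
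+\sum_{s=1}^r(-1)^s\,\theta(w;I_0,\dots,\widehat{I_s},\dots,I_r).
\end{multline*}
\end{lema}
\begin{proof}
Fix all the indices except $t_s$. The face $\partial_s^0C$ is zero for the smallest $t_s$. For any other $t_s$, it equals the face $\partial_s^1C$ for the predecessor of $t_s$. For the largest $t_s$, the face $\partial_s^1C$ is the cube obtained by omitting $I_s$ and $t_s$. Hence
$$\sum_{t_1,\dots,t_r}(\partial_s^0-\partial_s^1)C=-\theta(w;I_0,\dots,\widehat{I_s},\dots,I_r).$$

Now consider $\partial_s^2C$ with $s>1$. On this face $u_1$ is fixed, being the image of $t_s$, and $m(\bj)$ does not depend on $j_1$. In the first direction the face is therefore $B\xrightarrow{=}B\to0$, or $0\to B\xrightarrow{=}B$, or zero, according as $u_1<t_1$, $u_1=t_1$ or $u_1>t_1$. So it is degenerate.

Finally consider $\partial_1^2C$. Suppose that some $t_s$ does not lie over $t_1$. Then $u_s=t_s$ is impossible on this face, which is therefore of the form $B\xrightarrow{=}B\to0$ in the direction of $t_s$. If all the $t_s$ lie over $t_1$, then $\partial_1^2C=C(\bar t_1;t_2,\dots,t_r)$, because \eqref{fibre} preserves the orders and \eqref{decomposition} is transitive. The sum of these cubes is $\theta(\Delta_{I_1}w;I_1,\dots,I_r)$.
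\end{proof}

\subsection{The morphism $\Psi^k$}

\begin{df}\label{psi}
For a permutation $\pi$ of $[n]$, write $\pi[s]=\{\pi(1),\dots,\pi(s)\}$. For an $n$-cube $E$, put
\begin{align*}
\Theta^k(E)&=\sum_\pi\sgn(\pi)\,\theta(P_k;\emptyset,\pi[1],\dots,\pi[n])\\
&=\sum_{\alpha\models k}(-1)^{\ell(\alpha)-1}\alpha_1\sum_\pi\sgn(\pi)
\sum_{t_s\in T_{\pi[s]}(h_\alpha)}C(h_\alpha;t_1,\dots,t_n).
\end{align*}
We define $\Psi^k=\Theta^k\circ q$, with $q$ as in \eqref{q}.
\end{df}

\begin{prop}\label{chain}
$\Psi^k$ is a chain operation.
\end{prop}
\begin{proof}
Since $\Theta^k(0)=0$, it suffices to show that $d\Theta^k=\Theta^kd$. Apply Lemma \ref{faces}. The terms omitting $\pi[s]$ with $0<s<n$ cancel in pairs, by exchanging $\pi(s)$ and $\pi(s+1)$.

The terms omitting $\pi[n]$, with $\pi(n)=i$, involve only vertices whose $i$-th coordinate is $1$. They add up to $-(-1)^n(-1)^{n-i}\Theta^k(\partial_i^1E)$.

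There remain the terms $-\sgn(\pi)\,\theta(\Delta P_k;\pi[1],\dots,\pi[n])$. Fix $\pi(1)=i$. For $w=h_\alpha\otimes1$, the modules $\Sym^w$, the ordered sets $T_J(w)$ and the cubes $C$ are exactly those attached to $h_\alpha$ and $\partial_i^0E$. The same holds for $1\otimes h_\alpha$ and $\partial_i^2E$. By \eqref{primitive}, these terms add up to
$$-(-1)^{i-1}\bigl(\Theta^k(\partial_i^0E)+\Theta^k(\partial_i^2E)\bigr).$$
Summing both contributions over $i$ gives $\Theta^k(dE)$.
\end{proof}

\begin{ex}
We have $P_2=2h_2-h_1h_1$, so $\Psi^2(B)=2[\Sym^2B]-[B\otimes B]$ in degree $0$. Let $E$ be an exact sequence $A\subset B\to C$. The flag of $\Sym^2B$ has quotients $\Sym^2A$, $A\otimes C$, $\Sym^2C$. The flag
$$A\otimes A\subset A\otimes B\subset A\otimes B+B\otimes A\subset B\otimes B$$
has quotients $A\otimes A$, $A\otimes C$, $A\otimes C$, $C\otimes C$. The chain $\Theta^2(E)$ is twice the sum of the three exact sequences of the first flag, minus the sum of the four of the second. The terms $A\otimes C$ cancel in its differential.
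\end{ex}

\section{The identities up to homotopy}

\subsection{Cubes of finite sets}
Consider finite sets whose elements carry labels from a set $\Sigma$, with label-preserving partial injections as morphisms. Call a sequence exact if it is isomorphic to $Y'\to Y\to Y\setminus Y'$ for a subset $Y'\subset Y$. The complex of cubes and Lemma \ref{additivity} make sense in this setting.

For a finite set $S$, let $Q(S)$ be the complex of cubes of subsets of $S$, each element being its own label. This is a variant of the cubical construction of Eilenberg and Mac Lane \cite{EM}. Put $L(S)=\Z^S$, and write $1_s$ for the characteristic function of $s\in S$. Part (ii) of the next lemma is a homological form of the Barratt--Priddy--Quillen theorem.

\begin{lema}\label{sets}
\begin{enumerate}[(i)]
\item Taking characteristic functions gives a quasi-isomorphism $Q(S)\to L(S)$.
\item If $\cC$ is equivalent to the category of finite sets labelled by $\Sigma$, then adding labels gives a quasi-isomorphism $\wZ C_*(\cC)\to\Z[\Sigma]$.
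\end{enumerate}
\end{lema}
\begin{proof}
Every vertex of a cube $Y$ is identified with a subset of the central vertex $Y^{1,\dots,1}$. Suppose first that we work with totally ordered sets and order-preserving maps, and that isomorphic objects are equal. Then all isomorphisms are identities. Put
$$H(Y)=\sum_{y\in Y^{1,\dots,1}}\bigl(Y_{<y}\to Y_{\leq y}\to Y_{=y}\bigr),$$
where the three cubes retain only the indicated elements. If $y$ does not occur in a face of $Y$, then the corresponding face of the term indexed by $y$ is degenerate. Hence
$$(dH+Hd)(Y)=Y-\sum_yY_{=y}.$$
In positive degree each $Y_{=y}$ is degenerate, and in degree $0$ it is determined by the label of $y$. So adding labels is a homotopy equivalence. Ordering $S$ gives (i).

For (ii), let $\cC^{(r)}$ consist of the objects of $\cC$ with $r+1$ total orders, and the morphisms preserving all of them. Passing to a skeleton and using the first order, we see that $\wZ C_*(\cC^{(r)})\to\Z[\Sigma]$ is a quasi-isomorphism. These complexes form a simplicial object as $r$ varies. The lifts of a cube of $\cC$ to $\cC^{(r)}$ are the $(r+1)$-tuples of orders on its central vertex, and they form a contractible simplicial set. A lift is degenerate exactly when the cube is. So this simplicial object is a resolution of $\wZ C_*(\cC)$, which proves (ii).
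\end{proof}

\subsection{Reduction to graded modules}
Let $\Gamma$ be the category of finite sets and partially defined maps, and let $\Fin\subset\Gamma$ consist of the everywhere defined maps. Inverse image makes $Q$ and $L$ presheaves on $\Gamma$.

An $S$-graded module $V$ is a module $|V|$ with a decomposition into submodules $V_s$. For $Y\subset S$ put $V_Y=\sum_{s\in Y}V_s$. For $f:S\to S'$ in $\Gamma$, put $(f_*V)_{s'}=V_{f^{-1}(s')}$. This is strictly functorial, and $|f_*V|=|V|$ when $f$ is in $\Fin$.

Let $\cH(S)$ be the complex of cubes of constructions on $S$-graded modules. It is a complex of presheaves on $\Gamma$, on which every chain operation acts. Sending $Y\subset S$ to the construction $V\mapsto V_Y$ defines $\iota:Q\to\cH$. Write $\mathbf D(\Gamma)$ and $\mathbf D(\Fin)$ for the derived categories of abelian presheaves. By Lemma \ref{sets}, $\iota$ defines an element of
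$$\Omega:=\Hom_{\mathbf D(\Fin)}(L,\cH).$$

\begin{prop}\label{detect}
If $\Phi$ is a chain operation and $\Phi\iota=0$ in $\Omega$, then $\Phi\simeq0$.
\end{prop}
\begin{proof}
\emph{Step 1: $\Phi\mapsto\Phi\iota$ identifies the homotopy classes of chain operations with $\Hom_{\mathbf D(\Gamma)}(L,\cH)$.}

An $n$-cube of subsets of $S$ is a partial map $S\to A_{[n]}$. Removing the zero cube and applying $q$, we see that $Q_n$ is a direct summand of the representable presheaf $\Z[\Gamma(-,A_{[n]})]$. So $Q$ is a projective resolution of $L$, and $\Hom(Q_n,\cH)$ is a direct summand of $\cH(A_{[n]})$.

Both the complex of operations and $\Hom(Q,\cH)$ are products over $n\geq0$. On the $n$-th factors, the map $\Phi\mapsto\Phi\iota$ is a retract of the map induced by the functor
$$\rho:F\mapsto\bigl(V\mapsto F([V])\bigr).$$
Filtering by $n$, it suffices to show that $\rho:\wZ C_*(\cF_n)\to\cH(A_{[n]})$ is a quasi-isomorphism.

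Let $\gamma$ be the functor in the other direction given by evaluation on $\bigoplus_cE^c$. Then $\rho\gamma\cong\mathrm{id}$. By Lemma \ref{additivity}, it remains to filter each $F\in\cF_n$, exactly and functorially, with associated graded object $\gamma\rho F$.

Given a splitting of $E$, let $\kappa(z)$ multiply $V_c$ by $z^{\#\{i\,:\,c_i=0\}}$. This grades $F(E)$ by weights between $0$ and $n\deg F$. Let $f:E\to E'$ be a morphism, and choose any splittings. By \S\ref{splittings}, $\kappa(z)f\kappa(z)^{-1}$ is defined over $R[z]$, and its value at $z=0$ is the diagonal part $f_0$ of $f$. Applying $F$, we find that $F(f)$ does not lower weights and that its part of weight zero is $F(f_0)$. So the decreasing filtration by weights is independent of the splitting and has the required properties.

\emph{Step 2: the restriction $\Hom_{\mathbf D(\Gamma)}(L,\cH)\to\Omega$ is injective.}

Put $S_+=S\sqcup\{*\}$. A partial map $S\to S'$ extends to a map $S_+\to S'_+$ which takes the value $*$ elsewhere. Hence $M^+(S)=M(S_+)$ defines an exact functor from presheaves on $\Fin$ to presheaves on $\Gamma$. For a presheaf $M$ on $\Gamma$, the partial identity $S_+\to S$ gives a natural map $\eta:M\to M^+$. If $\phi:L\to\cH$ restricts to zero, then $\eta\phi=\phi^+\eta=0$. So it suffices to show that $\eta:\cH\to\cH^+$ has a retraction in $\mathbf D(\Gamma)$.

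Let $\cH'(S)$ be the complex of cubes of constructions $F(U,V)$ on a module $U$ and an $S$-graded module $V$, with $\Gamma$ acting on $V$ alone. The inclusion $\cH\to\cH'$ has the retraction $U=0$. The map $\eta$ is this inclusion followed by
$$\cH'\to\cH^+,\qquad F\mapsto\bigl(V\mapsto F(|V|,V_S)\bigr),$$
where $V$ is now $S_+$-graded. For fixed $S$, identify the two categories of constructions by $U=V_*$. The last functor becomes $F(U,V)\mapsto F(U\oplus|V|,V)$. On constructions homogeneous in $U$, this is the direct sum of the identity and of functors which lower the degree in $U$. It is therefore unitriangular on homology, and $\cH'\to\cH^+$ is a quasi-isomorphism.
\end{proof}

\subsection{Constructions with a basis}\label{bases}
For $w\in W^S$, let $\Sym^w(V)=\bigotimes_{(s,p)}\Sym^{w_{s,p}}V_s$, using an order fixed once for each $S$. A \emph{basis} of a construction $F$ on $S$-graded modules is a finite set of pairs $(w,e)$, with $w\in W^S$ and $e:\Sym^w\to F$, which exhibit $F$ as a direct sum. We allow those morphisms of based constructions which are induced by label-preserving partial injections of the bases. The resulting category is equivalent to that of finite sets labelled by $W^S$. Let $\cM(S)$ be its complex of cubes.

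For $f:S\to S'$ and $w\in W^{S'}$, the construction $\Sym^w(f_*V)$ has a canonical basis, given as in \eqref{decomposition}. These bases are transitive in $f$, since the factors involving a given $V_s$ always keep their relative order. So $\cM$ is a complex of presheaves, and forgetting bases gives $\cM\to\cH$. By Lemma \ref{sets}, $\cM(S)$ has homology only in degree $0$, where it is $\NSym^{\otimes S}$. Therefore
\begin{equation}\label{discrete}
\Hom_{\mathbf D(\Fin)}(L,\cM)=\Hom(L,H_0\cM).
\end{equation}

\begin{lema}\label{lift}
The morphism $\Psi^k\iota:Q\to\cH$ lifts to $\cM$. On $H_0$, the lift sends $1_s$ to $P_k^{(s)}$, the element $P_k$ placed in the factor $s$ of $\NSym^{\otimes S}$.
\end{lema}
\begin{proof}
A cube in the image of $\iota$ is of the form $E=[g_*V]$, for a partial map $g:S\to A_{[n]}$. Each $\Sym^w(E)$ then has a canonical basis. By transitivity, the maps \eqref{decomposition} respect these bases. So each $C(w;t_1,\dots,t_r)$ is a cube of based constructions, naturally in $S$. The equalities of cubes used in Lemma \ref{faces} and Proposition \ref{chain} identify the same summands of the same modules $\Sym^{\bar t}$. Hence they are equalities of based cubes. The last assertion is the definition of $\Psi^k$ in degree $0$.
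\end{proof}

\subsection{The derivative of a construction}
Constructions on a single module are the polynomial functors of bounded degree over $\Z$. We use two known facts about them.
\begin{enumerate}[(A)]
\item Their Grothendieck ring is the ring $\Lambda$ of symmetric functions, freely generated by the exterior powers \cite[\S8]{HKT}. By the Koszul complexes, it is also freely generated by the $\Sym^m$, $m\geq1$.
\item The construction $\Sym^m(U\otimes V)$ has a natural filtration whose quotients are tensor products of a Schur functor of $U$ and a Schur functor of $V$ \cite[Theorem III.1.4]{ABW}.
\end{enumerate}
For a construction $F$ on a single module, tensoring with $F(|V|)$ is an endomorphism of $\cH$ over $\Fin$. By Lemma \ref{additivity}, this makes $\Omega$ a $\Lambda$-module.

Let $M_m(S)=\{\nu\in\N^S:\sum_s\nu_s=m\}$. This is a functor $\Fin\to\Fin$, and there is a morphism of presheaves
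$$\epsilon_m:L\to LM_m,\qquad \epsilon_m(\phi)(\nu)=\sum_s\nu_s\phi(s).$$
Let $G(U,V)$ be a construction on two modules, homogeneous of degree $m$ in $V$. If $V$ is $S$-graded, then $G(|V|,V)$ is $M_m(S)$-graded, by the multidegree in the second argument. Substituting this graded module defines a morphism $\cH M_m\to\cH$ over $\Fin$.

\begin{df}
For $\omega\in\Omega$, let $G^*\omega\in\Omega$ be the composite
$$L\xrightarrow{\epsilon_m}LM_m\xrightarrow{\omega M_m}\cH M_m\longrightarrow\cH .$$
The \emph{derivative} of $G$ is $DG=G^*\iota$. A homogeneous construction on one module is regarded as a construction in the variable $V$.
\end{df}

\begin{lema}\label{calculus}
Write $G_0(U)=G(U,U)$.
\begin{enumerate}[(i)]
\item The map $G^*$ is additive and commutes with $\Psi^k$.
\item $DG$ is additive on exact sequences in $G$, and is zero if $m=0$.
\item $D(G\otimes G')=G'_0\,DG+G_0\,DG'$.
\item $G^*DG'=D(G'\circ G)$, where $(G'\circ G)(U,V)=G'(G_0(U),G(U,V))$.
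\end{enumerate}
\end{lema}
\begin{proof}
Part (i) holds because operations commute with substitution.

The class $DG$ is $\epsilon_m$ followed by $LM_m\simeq QM_m\to\cH$. The last map sends $Y\subset M_m(S)$ to the part of $G(|V|,V)$ with degrees in $Y$. This part is exact in $G$, so the homotopy of Lemma \ref{additivity} and the equality $\epsilon_0=0$ give (ii).

Suppose that the grading of $G(|V|,V)$ comes from a natural grading by a finite set $M(S)$, through a natural map $M\to M_m$. Then $QM_m\to\cH$ factors through $QM$, so $DG$ is also the composite $L\to LM\simeq QM\to\cH$.

Let $m'$ be the degree of $G'$ in $V$. For (iii), apply the last remark to the addition $M_m\times M_{m'}\to M_{m+m'}$. The resulting map $L\to L(M_m\times M_{m'})$ is the sum of the pull-backs of $\epsilon_m$ and $\epsilon_{m'}$ along the projections, and these give the two terms. For (iv), apply it to
$$M_{m'}M_m\to M_{mm'},\qquad \mu\mapsto\sum_\nu\mu_\nu\,\nu .$$
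The resulting map $L\to LM_{m'}M_m$ is $(\epsilon_{m'}M_m)\circ\epsilon_m$, so the composite is $G^*DG'$.
\end{proof}

For $\alpha\models k$, put
$$G_\alpha(U,V)=\Sym^{\alpha_1}V\otimes\Sym^{\alpha_2}U\otimes\dots\otimes\Sym^{\alpha_\ell}U.$$

\begin{lema}\label{log}
In $\Omega$ we have $\Psi^k\iota=\sum_{\alpha\models k}(-1)^{\ell(\alpha)-1}DG_\alpha$.
\end{lema}
\begin{proof}
The graded parts of $G_\alpha(|V|,V)$ are spanned by subsets of its canonical basis. So $DG_\alpha$ lifts to $\cM$. Let $\sigma^{(s)}$ be $\sigma(z)$ placed in the factor $s$. On $H_0$, the lift of the right-hand side sends $1_s$ to the coefficient of $z^k$ in
$$\Bigl(z\,(\sigma^{(s)})'\prod_{s'\neq s}\sigma^{(s')}\Bigr)\Bigl(\prod_{s'\in S}\sigma^{(s')}\Bigr)^{-1}.$$
Different tensor factors commute, so this coefficient is $P_k^{(s)}$ by \eqref{P}. Now apply Lemma \ref{lift} and \eqref{discrete}.
\end{proof}

By (A) and Lemma \ref{calculus}, $D$ defines a derivation $\Lambda\to\Omega$. Let $\Omega_0$ be the $\Lambda$-submodule generated by its image.

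An element $\omega\in\Omega$ sends $1_1\in L(\{1,2\})$ to a class in $H_0\cH(\{1,2\})$, the Grothendieck group of constructions on two modules. Let $\chi(\omega)$ be the character of this class, a function symmetric in each of two alphabets $x$ and $y$. Write $p_m\in\Lambda$ for the power sums.

\begin{lema}\label{character}
The module $\Omega_0$ is generated by the $\Psi^m\iota$, $m\geq1$, and $\chi$ is injective on $\Omega_0$.
\end{lema}
\begin{proof}
The elements $D\Sym^m$ generate $\Omega_0$. By Lemmas \ref{calculus} and \ref{log}, $\Psi^m\iota$ is $D\Sym^m$ plus a $\Lambda$-linear combination of the $D\Sym^i$ with $i<m$. This gives the first assertion. For $f_m\in\Lambda$ we have
$$\chi\Bigl(\sum_mf_m\,\Psi^m\iota\Bigr)=\sum_mf_m(x\cup y)\,p_m(x).$$
The functions $p_m(x)$ and $p_m(x\cup y)$, $m\geq1$, are algebraically independent. So the sum vanishes only if all the $f_m$ do.
\end{proof}

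\subsection{Composition and products}

\begin{prop}\label{composition}
We have $\Psi^1\simeq\mathrm{id}$, and $\Psi^k\Psi^l\simeq\Psi^{kl}$ for all $k,l\geq1$.
\end{prop}
\begin{proof}
By Proposition \ref{detect}, we may compute in $\Omega$. Lemma \ref{log} gives $\Psi^1\iota=\iota$. Together with Lemma \ref{calculus} it also gives
\begin{align*}
\Psi^k\Psi^l\iota&=\sum_{\beta\models l}(-1)^{\ell(\beta)-1}\Psi^kG_\beta^*\iota
=\sum_{\beta\models l}(-1)^{\ell(\beta)-1}G_\beta^*\Psi^k\iota\\
&=\sum_{\alpha\models k,\ \beta\models l}(-1)^{\ell(\alpha)+\ell(\beta)}D(G_\alpha\circ G_\beta).
\end{align*}
The construction $G_\alpha\circ G_\beta$ has the form
$$\Sym^{\alpha_1}\bigl(\Sym^{\beta_1}V\otimes B(U)\bigr)\otimes B'(U).$$
By (B), it has a filtration with quotients $F(U)\otimes F'(V)$, whose derivatives are $F\,DF'$. Hence $\Psi^k\Psi^l\iota\in\Omega_0$.

In degree $0$, $\Psi^k$ acts on characters by raising all the variables to the $k$-th power. So $\chi(\Psi^k\Psi^l\iota)=p_{kl}(x)=\chi(\Psi^{kl}\iota)$, and Lemma \ref{character} completes the proof.
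\end{proof}

The tensor product of an $n$-cube and an $n'$-cube is an $(n+n')$-cube, and this defines a pairing of complexes. Operations on pairs of cubes are defined as in Section 1, with the vanishing conditions imposed in each argument.

\begin{prop}\label{products}
The chain operation
$$(E,E')\mapsto k\bigl(\Psi^k(E\otimes E')-\Psi^k(E)\otimes\Psi^k(E')\bigr)$$
is homotopic to zero.
\end{prop}
\begin{proof}
Let $\cH(S,S')$ be the complex of cubes of constructions on two graded modules $V,V'$, and put
$$\Omega^{(2)}=\Hom_{\mathbf D(\Fin\times\Fin)}(L\boxtimes L,\cH).$$
The proof of Proposition \ref{detect} applies with the resolution $Q\boxtimes Q$, the sum of the two weights in Step 1, and two auxiliary modules in Step 2. So we may compute in $\Omega^{(2)}$.

The tensor product gives a map $\Omega\otimes\Omega\to\Omega^{(2)}$. Let $\Omega_0^{(2)}$ be the image of $\Omega_0\otimes\Omega_0$. It is generated over $\Lambda\otimes\Lambda$ by the $\Psi^m\iota\otimes\Psi^{m'}\iota$. By the algebraic independence used in Lemma \ref{character}, its elements are determined by the character of their value on $1_1\otimes1_1$. This character is $p_k(x)p_k(x')$ for both $\Psi^k(\iota\otimes\iota)$ and $\Psi^k\iota\otimes\Psi^k\iota$. It remains to show that $k\,\Psi^k(\iota\otimes\iota)\in\Omega_0^{(2)}$.

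Let $G(U,V,V')$ be homogeneous of degrees $m,m'$ in $V,V'$. The grading of $G(|V|,V,V')$ defines a class
$$D^{(2)}G:\ L\boxtimes L\xrightarrow{\epsilon_m\otimes\epsilon_{m'}}L(M_m\times M_{m'})\simeq Q(M_m\times M_{m'})\longrightarrow\cH.$$
As before, it is additive in $G$. Using the product of subsets $Q(A)\otimes Q(A')\to Q(A\times A')$, we get
$$D^{(2)}\bigl(F(U)\otimes F'(V)\otimes F''(V')\bigr)=F\,DF'\otimes DF''.$$
By (B), it is therefore enough to prove that
$$k\,\Psi^k(\iota\otimes\iota)=\sum_{\alpha\models k}(-1)^{\ell(\alpha)-1}D^{(2)}\bigl(G_\alpha(U\otimes V',V\otimes V')\bigr).$$

Both sides factor through the map $\cM(S\times S')\to\cH(S,S')$ which substitutes $V\otimes V'$. On the left, this follows from Lemma \ref{lift} and the isomorphisms $V_Y\otimes V'_{Y'}\cong(V\otimes V')_{Y\times Y'}$. On the right, the canonical basis of $\bigotimes_i\Sym^{\alpha_i}$ is graded by the $S$-multidegree of the first factor and the $S'$-multidegree of the whole product.

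Since $\cM(S\times S')$ has no higher homology, we compare the lifts on $1_s\otimes1_{s'}$. The left-hand side gives $kP_k^{(s,s')}$. On the right, the computation of Lemma \ref{log} gives $\sum_{s''\in S'}P_k^{(s,s'')}$, and $\epsilon_k(1_{s'})$ then multiplies each word by its degree in $S\times\{s'\}$. The result is again $kP_k^{(s,s')}$.
\end{proof}

\section{Adams operations on algebraic K-theory}

Let $s\cN$ be the simplicial set of objects of Waldhausen's construction, so that $K_n(\cN)=\pi_{n+1}|s\cN|$. There is a natural chain morphism of degree $-1$ from the reduced chains of $s\cN$ to $\wZ C_*(\cN)$. Composing it with the Hurewicz map gives $\Cub:K_n(\cN)\to H_n(\cN)$. This is the evident isomorphism for $n=0$, and a rational isomorphism for all $n$ \cite{McC}; see also \cite[\S3]{BW}.

\subsection{Categories of diagrams}
Fix $X$. Call $\cN$ \emph{admissible} if it is a full subcategory of a category of diagrams in $\cP(X)$, contains $0$, and is closed under extensions, direct summands, kernels of pointwise surjections, tensor products and $\Sym^m$ for $m\geq1$. By Lemma \ref{cube}, $\Psi^k$ acts on $\wZ C_*(\cN)$, and it commutes with restriction of diagrams.

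By the Koszul complexes, $\cN$ is also closed under positive exterior powers. So Grayson's construction \cite{Gr92} applies to $\cN$. We need two of its properties. First, $\psi^k$ is induced by a pointed map from a subdivision of $s\cN$ to a space naturally weakly equivalent to $|s\cN|$. This map is built pointwise from tensor, exterior and symmetric products, so it commutes with restriction of diagrams. Second, on $K_0$ it is the usual Adams operation:
\begin{equation}\label{K0}
\sum_{k\geq1}\psi^k[E]\,z^k=z\frac{d}{dz}\log\Bigl(1+\sum_{m\geq1}[\Sym^mE]\,z^m\Bigr).
\end{equation}

Let $\boldsymbol\Delta'$ be the subcategory of the simplex category $\boldsymbol\Delta$ formed by the maps which preserve the last element. Under the Dold--Kan correspondence, presheaves on $\boldsymbol\Delta$ with values in $\cN$ are complexes in non-negative degrees. Presheaves on $\boldsymbol\Delta'$ are graded objects, and restriction forgets the differential.

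Let $\cG$ consist of the presheaves on $\boldsymbol\Delta'$ which correspond to bounded graded objects, and $\cA$ of the simplicial objects which correspond to bounded acyclic complexes. Let $u:\cA\to\cG$ be the restriction and $c:\cN\to\cG$ the inclusion of constant diagrams. Finally, let $\cB=\cA\times_{\cG}\cA$ be the strict fibre product, with projections $\top$ and $\bot$. It is a category of presheaves on $\boldsymbol\Delta\sqcup_{\boldsymbol\Delta'}\boldsymbol\Delta$, equivalent to that of bounded acyclic binary complexes in non-negative degrees. The functors $u,c,\top,\bot$ are all restrictions of diagrams.

\begin{lema}\label{shift}
The categories $\cG,\cA,\cB$ are admissible. On both $K_*$ and $H_*$, the map $u$ is injective and $c$ is an isomorphism onto its cokernel.
\end{lema}
\begin{proof}
Normalization is exact, so only tensor products and symmetric powers need attention. They preserve boundedness, because a product of $m$ degeneracies of elements of degree $\leq p$ is degenerate in every degree $>mp$. Over a ring, a bounded acyclic complex of projective modules is contractible, and so is the associated simplicial module. Functors applied degreewise preserve simplicial homotopies. Hence acyclicity is preserved too, as in \cite{HKT}.

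Now apply Quillen's additivity theorem for $K_*$, and Lemma \ref{additivity} for $H_*$. The groups of $\cG$ are direct sums, over $j\geq0$, of those of $\cN$, by taking the terms. The same holds for $\cA$, by taking the cycles. In these coordinates $u$ is $(a_j)\mapsto(a_j+a_{j-1})$ and $c$ is the inclusion of the summand $j=0$.
\end{proof}

\subsection{The comparison}
By Lemma \ref{shift}, $c$ identifies $K_{n+1}(\cN)$ with the relative group $\pi_{n+2}$ of $u:|s\cA|\to|s\cG|$. It also identifies $H_{n+1}(\cN)$ with $H_{n+1}$ of the cone of $u$ on cubes. Since $u\top=u\bot$, the difference $\top-\bot$ lifts canonically to these relative groups. We obtain
$$\delta:K_n(\cB)\to K_{n+1}(\cN),\qquad \delta:H_n(\cB)\to H_{n+1}(\cN).$$
The second map sends a cycle $a$ to the cycle $(\top a-\bot a,0)$ of the cone. For the first, a map $a:S^{n+1}\to|s\cB|$ gives a morphism from the fold map $S^{n+1}\vee S^{n+1}\to S^{n+1}$ to $u$. Then $\delta a$ is the image of the unique relative class whose boundary is the difference of the two inclusions. By naturality of the relative Hurewicz map, $\Cub\circ\,\delta=\pm\,\delta\circ\Cub$, with a sign depending only on $n$.

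Grayson's theorem \cite{Gr12} says that $\delta$ identifies $K_{n+1}(\cN)$ with the quotient of $K_n(\cB)$ by the diagonal image of $K_n(\cA)$. To recognize his isomorphism, consider the fibration sequence for quasi-isomorphisms of binary complexes modulo diagonal ones, whose middle term is contractible. The difference $\top-\bot$ maps it to the corresponding sequence for ordinary complexes. Thus $\delta$ is the inverse of the connecting map followed by $\top-\bot$. Grayson computes the last map on binary complexes with one differential acyclic, where it is the other projection up to sign. The restriction to non-negative degrees is harmless \cite[Appendix A]{KZ}.

\begin{prop}\label{comparison}
For every admissible $\cN$ and every $n\geq0$, we have $\Psi^k\circ\Cub=\Cub\circ\,\psi^k$ on $K_n(\cN)$.
\end{prop}
\begin{proof}
We use induction on $n$, for all $\cN$ at once. The case $n=0$ follows from \eqref{P} and \eqref{K0}.

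The morphism $\Psi^k$ commutes with $u,c,\top,\bot$ on chains, so it commutes with $\delta$. Grayson's maps commute with these functors on spaces, so $\psi^k$ commutes with $\delta$ as well. For $a\in K_n(\cB)$, the induction hypothesis for $\cB$ gives
$$\Psi^k\Cub(\delta a)=\pm\,\delta\,\Psi^k\Cub(a)=\pm\,\delta\Cub(\psi^ka)=\Cub(\psi^k\delta a).$$
Since $\delta:K_n(\cB)\to K_{n+1}(\cN)$ is surjective, this proves the case $n+1$.
\end{proof}

\begin{theo}\label{main}
Let $X$ be any scheme. For $k\geq1$, Definition \ref{psi} gives chain morphisms
$$\Psi^k:\wZ C_*(X)\longrightarrow\wZ C_*(X)$$
which commute with pull-back and have the following properties.
\begin{enumerate}[(i)]
\item We have $\Psi^k\circ\Cub=\Cub\circ\,\psi^k$ on $K_n(X)$ for all $n\geq0$. In particular, $\Psi^k$ induces Grayson's Adams operation on $H_n(\wZ C_*(X))\otimes\Q\cong K_n(X)\otimes\Q$.
\item The morphism $\Psi^1$ is homotopic to the identity, and $\Psi^k\Psi^l$ is homotopic to $\Psi^{kl}$ for all $k,l\geq1$.
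\item The pairings $k\,\Psi^k(E\otimes E')$ and $k\,\Psi^k(E)\otimes\Psi^k(E')$ are homotopic.
\end{enumerate}
The homotopies have integer coefficients and commute with pull-back.
\end{theo}
\begin{proof}
Evaluate the operations of Propositions \ref{chain}, \ref{composition} and \ref{products} on $X$, and apply Proposition \ref{comparison} to $\cN=\cP(X)$.
\end{proof}

\begin{cor}
The morphisms $\Psi^k$ define an action of the multiplicative monoid of positive integers on the integral homology of $\wZ C_*(X)$. If $X$ is regular, noetherian and of finite Krull dimension, as in \cite{Fe}, the induced operations on $K_n(X)\otimes\Q$ are those of Gillet and Soul\'e.
\end{cor}
\begin{proof}
The first assertion follows from (ii). The second follows from (i), because for such schemes Grayson's operations agree with those of Gillet and Soul\'e \cite[\S4]{FeU}.
\end{proof}

\end{document}
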